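\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}.}

\begin{document}

\title{\huge \bf The exact range of existence of nonnegative separate variable solutions to a porous medium equation with weighted source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $m>1$ and $N\ge1$, the exponents $\sigma>0$ for which
$$
-\Delta V-|x|^\sigma V+\frac{V^{1/m}}{m-1}=0, \qquad x\in\real^N,
$$
has a nontrivial nonnegative solution are determined, with no assumption of symmetry, decay or finite energy. They form the interval $(0,\sigma_c)$ if $N\ge4$, where $\sigma_c=2(m-1)(N-1)/(3m+1)$, and an interval $(0,\sigma^*]$ with $\sigma^*>\sigma_c$ if $N\le3$. Whenever there is such a solution, there is also a radial one with compact support, and for $\sigma=\sigma^*$ the solution is unique. In dimension three,
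$$
\sigma^*-\sigma_c\sim\frac{(m-1)^2}{4|\log(m-1)|} \qquad \text{as } m\to1,
$$
so that $\sigma^*$ is not an algebraic function of $m$, in agreement with a conjecture of Iagar and Lauren\c{c}ot.
\end{abstract}

\section{Introduction}

The purpose of this paper is to decide for which exponents the reaction-diffusion equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^\sigma u^m, \qquad x\in\real^N,
\end{equation}
where $N\ge1$, $m>1$ and $\sigma>0$, has a nonnegative separate variable solution
$$
u(t,x)=(T-t)^{-1/(m-1)}U(x), \qquad 0\le t<T.
$$
These solutions are the natural candidates for describing blow-up. The function $U$ has to satisfy
\begin{equation}\label{eqU}
-\Delta U^m-|x|^\sigma U^m+\frac{U}{m-1}=0, \qquad x\in\real^N.
\end{equation}
By a \emph{profile} we mean any nonnegative $U$ with $U^m\in L^1_{\rm loc}(\real^N)$ which solves \eqref{eqU} in the sense of distributions. The nonlinearity grows at most linearly in $U^m$, so elliptic regularity gives $U^m\in C^2(\real^N)$. Nothing is assumed at infinity.

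The case $\sigma=0$ is classical, see \cite[Chapter~4]{S4}, and negative $\sigma$ are treated in \cite{IL25,IL26}. For $\sigma>0$, radial profiles were studied by Iagar and S\'anchez through a phase space analysis. They found compactly supported ones for small $\sigma$ if $N=1$ \cite{IS20}, for $\sigma\le\sigma_c$ if $N\in\{2,3\}$, and for $\sigma<\sigma_c$ if $N\ge4$ \cite{IS22}, where
$$
\sigma_c:=\frac{2(m-1)(N-1)}{3m+1}.
$$
They also observed that in low dimensions existence continues slightly beyond $\sigma_c$. Profiles without symmetry were considered by Iagar and Lauren\c{c}ot. Using Pohozaev identities with power weights, in the spirit of \cite{FT00}, they proved in \cite[Theorem~1.1]{IL22} that every profile satisfying
\begin{equation}\label{energy}
U\in L^{m+1}(\real^N), \qquad U^m\in H^1(\real^N)\cap L^2(\real^N,|x|^\sigma dx)
\end{equation}
is trivial if $N\ge4$ and $\sigma\ge\sigma_c$, or if $N\le3$ and
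\begin{equation}\label{sigmaP}
\sigma\ge\sigma_P:=\min\{N,2\}\,\frac{m-1}{m+1}.
\end{equation}
An application to equations with two weights is given in \cite{IS23}.

Two matters are left unsettled by that theorem. The first is the gap $\sigma_c<\sigma<\sigma_P$ for $N\le3$. It is asked in \cite{IL22} where non-existence begins, and it is conjectured there that the answer has no algebraic form. The second is the role of \eqref{energy}. The last two terms of \eqref{eqU} balance when $U$ is of order $|x|^{-\sigma/(m-1)}$, and such a tail violates \eqref{energy} whenever $\sigma\le N(m-1)/(m+1)$.

\medskip

\noindent\textbf{Main results}. Our first theorem removes \eqref{energy} and closes the gap.

\begin{theorem}\label{th.main}
Let $m>1$, $N\ge1$ and $\sigma>0$.
\begin{enumerate}
\item If $N\ge4$, a nontrivial profile exists if and only if $\sigma<\sigma_c$.
\item If $N\in\{1,2,3\}$, there is $\sigma^*=\sigma^*(m,N)\in(\sigma_c,\sigma_P)$ such that a nontrivial profile exists if and only if $\sigma\le\sigma^*$. For $\sigma=\sigma^*$ there is exactly one nontrivial profile.
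\item In every dimension, if a nontrivial profile exists, then there is one which is radially symmetric and compactly supported.
\end{enumerate}
\end{theorem}

The threshold for the partial differential equation is therefore determined by an ordinary differential equation: $\sigma^*$ is the largest $\sigma$ for which the shooting function \eqref{ell} has a zero. Part~3 does not assert that all profiles are radial. Our second theorem confirms the conjecture of \cite{IL22} in dimension three.

\begin{theorem}\label{th.asym}
Let $N=3$. Then
$$
\sigma^*(m,3)=\frac{4(m-1)}{3m+1}+\big(1+o(1)\big)\frac{(m-1)^2}{4|\log(m-1)|} \qquad \text{as } m\to1.
$$
In particular, no nonzero real polynomial in two variables vanishes at $(m,\sigma^*(m,3))$ for all $m$ close to $1$.
\end{theorem}

For comparison, $\sigma_P-\sigma_c\sim(m-1)^2/4$ when $N=3$. We do not know whether $\sigma^*(\cdot,N)$ is algebraic for $N\in\{1,2\}$.

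The proof of Theorem~\ref{th.main} rests on two facts. First, nonnegativity alone implies a universal decay estimate. It is too weak to give \eqref{energy}, but it shows that the spherical means of any profile satisfy a linear integro-differential inequality. Second, this inequality has an optimal multiplier, obtained by differentiating the radial solutions with respect to the position of their interface.

Several of the tools are borrowed. The change of variables is of the type used in \cite{KL92}, and a special case of it appears in \cite{IS22}. Shooting from the interface is used in \cite{IS20}, and differentiation with respect to a shooting parameter is a standard device in uniqueness proofs \cite{Co72,IL26}. Pohozaev multipliers chosen by means of a differential equation go back to \cite{BN83}, see also \cite{SW13}.

\section{Proof of Theorem \ref{th.main}}\label{sec.main}

We set
$$
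q:=\frac1m,\qquad k:=\frac{2m}{m-1}>2,\qquad \kappa:=1+\frac{\sigma_c}{2},\qquad \e:=\frac{\sigma-\sigma_c}{\kappa},
$$
so that $1-q=2/k$, $1+q=2(k-1)/k$ and $\sigma_c=2(N-1)/(2k-1)$. We also set
$$
\gamma:=\frac{k\sigma_c}{2\kappa}=\frac{k(N-1)}{2k+N-2},\qquad c:=\gamma(1-\gamma).
$$
Then $0\le\gamma<1$ if $N\le3$, and $\gamma>1$ if $N\ge4$. After a dilation and a multiplication by a constant, $U^m$ becomes a nonnegative solution $V\in C^2(\real^N)$ to
\begin{equation}\label{eqV}
\Delta V+b|x|^\sigma V=V^q, \qquad b:=\kappa^{-\e}.
\end{equation}
In polar coordinates $x=r\omega$, write $V=r^{-k\sigma_c/2}W(s,\omega)$ with $s=r^\kappa/\kappa$. Then \eqref{eqV} turns into
\begin{equation}\label{eqW}
\partial_s^2W+\frac{\Delta_\omega W}{\kappa^2s^2}+PW=W^q, \qquad P(s):=s^\e+\frac{c}{s^2}.
\end{equation}
We denote by $\av{\cdot}$ the mean value over $\omega\in\mathbb{S}^{N-1}$. For $N=1$ this is the mean over $\omega=\pm1$, and angular derivatives are absent.

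\step{Step 1. A universal bound} Fix $L_0\ge4$ such that the first Dirichlet eigenvalue of the ball $B_{L_0}$ is at most $b/8$, and let $e_1>0$ be an associated eigenfunction. For large $|x_0|$, put
$$
v(\xi):=|x_0|^{k\sigma/2}\,V\big(x_0+|x_0|^{-\sigma/2}\xi\big),\qquad \xi\in B_{L_0}.
$$
Then $\Delta v+\alpha v=v^q$, where $\alpha\to b$ in $C^1(\overline{B_{L_0}})$ as $|x_0|\to\infty$. Following Kaplan's method \cite{Ka63}, we test this equation with $e_1^2$. Since $\Delta(e_1^2)\ge-be_1^2/4$ and $\alpha\ge b/2$,
$$
\frac b4\int ve_1^2\,d\xi\le\int v^qe_1^2\,d\xi\le C\Big(\int ve_1^2\,d\xi\Big)^q.
$$
Hence $v$ is bounded in $L^1(B_3)$, uniformly in $x_0$. As $\Delta v+2bv\ge0$, it is bounded in $L^\infty(B_2)$, and then in $C^{2,q}(B_1)$ by interior elliptic estimates \cite{GT}. In terms of $W$, this gives
\begin{equation}\label{univ}
W\le Cs^{-k\e/2},\qquad |\partial_sW|+\frac{|\nabla_\omega W|}{s}\le Cs^{-(k-1)\e/2} \qquad\text{for large } s.
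\end{equation}

\step{Step 2. An inequality for spherical means} Define
$$
y:=\av{W^2},\qquad A:=\av{(\partial_sW)^2},\qquad B:=\frac{\av{|\nabla_\omega W|^2}}{\kappa^2s^2},
$$
$$
H:=A-B+Py-\frac{k}{k-1}\av{W^{1+q}}.
$$
Multiplying \eqref{eqW} by $2\partial_sW$ and averaging, we find
\begin{equation}\label{Hprime}
H'=P'y+\frac{2B}{s}.
\end{equation}
Multiplying it by $W$ gives $y''/2=A+B-Py+\av{W^{1+q}}$, which allows us to eliminate the nonlinear term:
\begin{equation}\label{Hlin}
(k-1)H=(2k-1)A+B-Py-\frac k2y''.
\end{equation}

Assume that $\e>0$. Then $H(s)\to0$ as $s\to\infty$ by \eqref{univ}. Since $P'>0$ near infinity, \eqref{Hprime} shows that $P'y$ is integrable there and that $H(s)\le-\int_s^\infty P'y\,dt$. By \eqref{Hlin} and the Cauchy--Schwarz inequality,
\begin{equation}\label{sub1}
\frac k2y''+Py-(2k-1)A-(k-1)\int_s^\infty P'y\,dt\ge0,\qquad (y')^2\le4yA.
\end{equation}
Moreover, $\Delta V=V^q(1-b|x|^\sigma V^{1-q})\ge0$ near the origin. Thus $V^2$ is subharmonic there, and
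\begin{equation}\label{sub2}
s^{-2\gamma}y(s)\ \text{ is nondecreasing near } s=0.
\end{equation}

More generally, consider a potential
\begin{equation}\label{Ptilde}
\tilde P(s)=\lambda s^{\tilde\e}+\frac{c}{s^2},\qquad \lambda>0,\quad\tilde\e>0.
\end{equation}
A \emph{subsolution for $\tilde P$} is a pair of nonnegative functions $y\in C^2(0,\infty)$, $A\in C(0,\infty)$ such that $y\not\equiv0$, $\tilde P'y$ is integrable at infinity, and \eqref{sub1}--\eqref{sub2} hold with $\tilde P$ in place of $P$. We have shown that, for $\e>0$, every nontrivial profile yields a subsolution for $P$. By \eqref{sub2}, any subsolution has $y\in W^{1,1}(0,L)$ for all $L>0$. Finally, for $\mu>0$,
\begin{equation}\label{scale}
\big(y(\mu s),\mu^2A(\mu s)\big)\ \text{ is a subsolution for }\ \lambda\mu^{2+\tilde\e}s^{\tilde\e}+cs^{-2}.
\end{equation}

\step{Step 3. Non-existence for $N\ge4$} Let $N\ge4$, $\e\ge0$, and suppose that $V\not\equiv0$. Since $\gamma>1$, we have $P'>0$, and $H=O(s^{2\gamma-2})\to0$ as $s\to0$. By \eqref{Hprime} there is $h_0>0$ such that $H\ge2h_0$ for large $s$. If $\e>0$, this contradicts $H\to0$.

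Let then $\e=0$ and fix $L>k\pi$. By \eqref{univ}, $H$ is bounded, so $B/s$ is integrable at infinity. Hence there are $s_j\to\infty$ with $\int_{s_j}^{s_j+L}B\,ds\to0$. The function $\Lambda:=(\kappa s)^{-2}\Delta_\omega W$ is the Laplacian of $W(s,\cdot)$ on the sphere of radius $\kappa s$. By Step~1 it is $q$-H\"older continuous on that sphere, uniformly for large $s$. Comparing $\Lambda$ with its means over geodesic balls of radius $h\in(0,1)$ and using the divergence theorem, we get $\av{|\Lambda|}\le C(h^q+h^{-1}\sqrt B)$. As $h$ is arbitrary,
\begin{equation}\label{tang}
\Big\langle\int_{s_j}^{s_j+L}|\Lambda|\,ds\Big\rangle\longrightarrow0.
\end{equation}

The function $\mathcal{E}:=(\partial_sW)^2+W^2-\frac{k}{k-1}W^{1+q}$ is bounded for large $s$, and $\av{\mathcal{E}}\ge H\ge2h_0$ because $c<0$. So the sets $\{\omega:\mathcal{E}(s_j,\omega)\ge h_0\}$ have measure bounded from below. By \eqref{tang} they contain points $\omega_j$ with $\int_{s_j}^{s_j+L}|\Lambda(s,\omega_j)|\,ds\to0$. Along a subsequence, $W(s_j+\cdot,\omega_j)$ converges in $C^1([0,L])$ to a function $Z\ge0$ such that
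$$
Z''+Z=Z^q,\qquad (Z')^2+Z^2-\frac{k}{k-1}Z^{1+q}\equiv h_1\ge h_0.
$$
At an interior zero we would have $Z'=0$, which is incompatible with $h_1>0$. Thus $w:=Z^{1/k}$ is positive on $(0,L)$, and it satisfies $k^2w''+w=-(k-1)h_1w^{1-2k}<0$. Since $L>k\pi$, this contradicts Sturm's comparison theorem. There is therefore no nontrivial profile for $N\ge4$ and $\sigma\ge\sigma_c$.

\step{Step 4. Radial solutions with an interface} In this step and the next one, $N\ge1$ and $\sigma\ge0$. For a positive solution to $W''+PW=W^q$, put
$$
z:=\frac{W'}{W},\qquad I:=-\frac{H}{W^2},\qquad S:=z^2+P+I=\frac{k}{k-1}W^{q-1}.
$$
Then
\begin{equation}\label{syst}
kz'=-z^2-P+(k-1)I,\qquad I'=-P'-2zI,\qquad kS'=-2zS.
\end{equation}
The third equation follows from the first two. Conversely, a solution to \eqref{syst} with $S>0$ gives a solution $W=((k-1)S/k)^{-k/2}$. For $w:=W^{1/k}$, the first equation reads
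\begin{equation}\label{eqw}
k^2w''+Pw=(k-1)Iw.
\end{equation}

To construct a solution with interface at $s=R>0$, we take $\zeta=-1/z$ as the independent variable. The system becomes
$$
\frac{ds}{d\zeta}=-F,\qquad \frac{dI}{d\zeta}+\frac{2kI}{\zeta}=G,
$$
$$
F:=\frac{k}{1+\zeta^2(P-(k-1)I)},\qquad G:=F\,\big[P'+2\zeta I(P-(k-1)I)\big].
$$
We solve it in the form
$$
s(\zeta)=R-\zeta\int_0^1F\,dt,\qquad I(\zeta)=\zeta\int_0^1t^{2k}G\,dt,
$$
where $F$ and $G$ are evaluated at $(t\zeta,s(t\zeta),I(t\zeta))$. For small $|\zeta|$ this is a contraction, also among bounded holomorphic functions of $(\zeta,R,\e)$. Inverting $\zeta\mapsto s$, we obtain analytic functions $\zeta$ and $I$ of $(s,R,\e)$ near $s=R$, with
\begin{equation}\label{exp}
\zeta=\frac{R-s}{k}+O\big((R-s)^3\big),\qquad I=O(R-s).
\end{equation}
Let $W_R$ be the corresponding solution for $s<R$. It satisfies $w(R)=0$ and $w'(R)=-1/\sqrt{k(k-1)}$, so its extension by zero to $s\ge R$ is a $C^2$ solution.

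We continue $W_R$ to the maximal interval $(a,R)\subset(0,R)$ on which it is positive. There it depends smoothly on $(R,\e)$, and
\begin{equation}\label{E}
E(s):=\int_s^RP'W_R^2\,dt=IW_R^2=-H.
\end{equation}
If $a>0$, then $W_R(a)=0$ and $E(a)=-W_R'(a)^2$.

\step{Step 5. Shooting} Let $V(r)$ be the radial function associated with $W_R$, let $r_a$ and $r_R$ be the radii corresponding to $a$ and $R$, and put $f:=r^{N-1}V'$. We have
$$
f'=r^{N-1}(V^q-br^\sigma V),\qquad r^{N-1}V(r)\le\int_r^{r_R}|f|\,dt.
$$
By Gronwall's lemma, $|f|+|f'|\le C_0$ on $(r_a,r_R)$, locally uniformly in $(R,\e)$. We may thus define
\begin{equation}\label{ell}
\ell(R,\e):=\lim_{r\downarrow r_a}r^{N-1}V'(r).
\end{equation}
If $\ell=0$, then $V$, extended by zero, solves \eqref{eqV} in the sense of distributions in $\real^N$ and gives a compactly supported radial profile. If $\ell<0$, then necessarily $a=0$.

\emph{The sets $\{\ell<0\}$ and $\{\ell>0\}$ are open.} Indeed, suppose first that $\ell\ne0$ and $a=0$. Take a small $r_1$ such that $f(r_1)$ has the sign of $\ell$ and $|f(r_1)|>C_0r_1$. This persists for nearby parameters, and $f$ cannot vanish to the left of $r_1$, not even in the limit. Suppose next that $\ell>0$ and $a>0$. Take $\delta<r_a$ with $C_0\delta<\ell/2$, and then $r_1>r_a$ very close to $r_a$. For nearby parameters, $f>\ell/4$ on $[r_1-\delta,r_1]$ as long as $V>0$, and $V(r_1)$ is so small that $V$ vanishes in this interval. This proves the claim. As $V'<0$ is equivalent to $z<\gamma/s$, the first case also shows that
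\begin{equation}\label{sing}
z(s)<\frac\gamma s\ \text{ for small } s,\ \text{ locally uniformly in the set } \{\ell<0\}.
\end{equation}

\emph{For small $R$, locally uniformly in $\e$, we have $\ell<0$ and $V'<0$.} To see this, let $\varphi$ be the regular radial solution to $\Delta\varphi+br^\sigma\varphi=0$ with $\varphi(0)=1$. If $R$ is small, then $\varphi>0$ and $\varphi'\le0$ on $[0,r_R]$, and the claim follows from
$$
\varphi f=r^{N-1}\varphi'V-\int_r^{r_R}t^{N-1}\varphi V^q\,dt.
$$
Since $(0,\infty)$ is connected, we arrive at the following alternative:
\begin{equation}\label{alt}
\begin{gathered}
\text{either } \ell(R,\e)<0 \text{ for all } R>0,\\
\text{or there is a nontrivial compactly supported radial profile.}
\end{gathered}
\end{equation}

Let us deduce the existence results of \cite{IS20,IS22}. Assume that $\e<0$, or that $\e=0$ and $N\in\{2,3\}$. Since $\e>-2$, for large $R$ we have $P'<0$ and $P>(2k\pi/R)^2$ on $[R/2,R]$. By \eqref{E}, $I<0$ in this interval as long as $W_R>0$, so \eqref{eqw} and Sturm's theorem give $a>R/2$. Then $W_R'(a)^2=-E(a)>0$, that is, $\ell>0$. If $N=1$ and $\e=0$, then $w$ is a positive multiple of $\sin((R-s)/k)$, and $\ell>0$ for $R=3k\pi/4$.

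By \eqref{alt} and the openness of $\{\ell>0\}$, nontrivial compactly supported radial profiles exist for $\e<0$ and, if $N\le3$, for all small $\e\ge0$. Together with Step~3, this proves the theorem for $N\ge4$.

\step{Step 6. The multiplier} From now on $N\le3$ and $\e>0$. Then $c\ge0$ and
$$
P'<0 \text{ on } (0,s_1),\qquad P'>0\text{ on }(s_1,\infty),\qquad s_1:=(2c/\e)^{1/(2+\e)}.
$$
On $(a,R)$ we define
$$
\theta=\theta_R:=\frac{k\,\partial_Rz}{S}.
$$
Near $s=R$ we have $\theta=k\,\partial_R\zeta/(1+\zeta^2(P+I))$. So $\theta$ is analytic across $s=R$, and $\theta=1+O((R-s)^2)$ by \eqref{exp}. Differentiating \eqref{syst} with respect to $R$ gives $\theta'=(k-1)\partial_RI/S$, and then
\begin{equation}\label{eqtheta}
\theta''+(1+q)(z\theta'+I\theta)=0.
\end{equation}
In particular, the zeros of $\theta$ are simple. Equivalently,
\begin{equation}\label{eqg}
g:=W_R^{1+q}\theta' \quad\text{satisfies}\quad g'=-(1+q)IW_R^{1+q}\theta,\qquad g(R)=0.
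\end{equation}
It follows from \eqref{exp} and \eqref{eqg} that $\theta'=O((R-s)^2)$. We need two further properties.

\smallskip

(a) \emph{Let $s_0\in[a,R)$. If $\theta>0$ on $(s_0,R)$ and $\theta'\ge0$ in a right neighborhood of $s_0$, then $R>s_1$, and $\theta'>0$, $\theta<1$ on $(s_0,R)$. This applies in particular when $s_0$ is the largest zero of $\theta$.}

\smallskip

If $R\le s_1$, then $I<0$ by \eqref{E}, so $g<0$ on $(s_0,R)$, a contradiction. Hence $R>s_1$. The function $E$ is positive to the right of $s_1$ and increasing to the left of $s_1$. By \eqref{eqg}, $g$ is either strictly decreasing on $(s_0,R)$, or first strictly increasing and then strictly decreasing. In both cases $g>0$, which proves (a).

\smallskip

(b) \emph{There are $0<R_-<R_+$, locally uniform in $\e>0$, such that $\ell<0$ and $\theta_R>0$ for $R\le R_-$, while $\theta_{R_+}$ has a zero.}

\smallskip

Consider first small $R$, for which $\ell<0$ by Step~5. If $N\ge2$, then $s_1>0$ and (a) excludes zeros. If $N=1$, then $W_R=V$ is decreasing, so $0<I\le R^\e$. If $\theta$ had a largest zero $s_0$, then (a) and \eqref{eqg} would give $\theta'\le2R^{1+\e}$ on $(s_0,R)$, hence $1\le2R^{2+\e}$. This is false for small $R$.

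Now let $R$ be large and $\Omega:=\sqrt{P(R)}/k$. On $[R/2,R]$, $P$ is comparable to $\Omega^2$ and $P'$ to $\Omega^2/R$. In particular $E>0$ there, so $a<R/2$, and $S\ge P$ gives $W_R\le C\Omega^{-k}$. By \eqref{eqw}, $w''+\Omega^2w\ge0$, whence
$$
w(R-t)\ge\frac{\sin(\Omega t)}{\Omega\sqrt{k(k-1)}},\qquad 0\le t\le\frac\pi\Omega\le\frac R4.
$$
On $[R/2,3R/4]$ we thus have $E\ge\Omega^{1-2k}/(CR)$, and therefore
$$
W_R^{1+q}\le C\Omega^{2-2k},\qquad IW_R^{1+q}=EW_R^{q-1}\ge\frac{\Omega^{3-2k}}{CR}.
$$
Since $\Omega R\to\infty$, Sturm's theorem applied to \eqref{eqg} gives a zero of $\theta_R$ in $[R/2,3R/4]$. All constants are locally uniform in $\e$, and (b) is proved.

\step{Step 7. A Pohozaev inequality} Let $(y,A)$ be a subsolution for any potential $\tilde P$ of the form \eqref{Ptilde}, and put
$$
D:=\tilde P-P=\lambda s^{\tilde\e}-s^\e,\qquad \tilde E(s):=\int_s^\infty\tilde P'y\,dt.
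$$
With $z$, $I$, $\theta$ still referring to $W_R$, define on $(a,R)$
$$
X:=A-zy'+z^2y,\qquad J:=\frac k2\theta'(y'-2zy)-(k-1)\theta(\tilde E-Iy).
$$
The second inequality in \eqref{sub1} gives
\begin{equation}\label{X}
X\ge0,\qquad (y'-2zy)^2\le4yX.
\end{equation}
Using \eqref{syst} and \eqref{eqtheta}, we compute
\begin{align*}
J'&=-(k-1)(z\theta'+I\theta)(y'-2zy)\\
&\quad+\theta'\Big[\frac k2y''-kzy'+\big(z^2+P-(k-1)I\big)y\Big]\\
&\quad-(k-1)\theta'(\tilde E-Iy)+(k-1)\theta\big[D'y+I(y'-2zy)\big]\\
&=\theta'\Big[\frac k2y''+\tilde Py-(2k-1)A-(k-1)\tilde E\Big]\\
&\quad+(2k-1)\theta'X-\big(\theta'D-(k-1)\theta D'\big)y.
\end{align*}
The last square bracket is nonnegative by \eqref{sub1}. As $s\to R$, we have $z\theta'\to0$ and $I\to0$, so $J\to-(k-1)\tilde E(R)$.

Suppose that $\theta$ has a largest zero $s_0$ and that $y'\ge2zy$ at $s_0$. Then $J(s_0)\ge0$, and $\theta'>0$ on $(s_0,R)$ by (a). We integrate $J'$ over $(s_0,R)$, treating the term $\theta'Dy$ by parts, and obtain
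\begin{equation}\label{poh}
(2k-1)\int_{s_0}^R\theta'X\,ds+(k-1)\tilde E(R)\le(Dy)(R)-\int_{s_0}^R\theta\,(kD'y+Dy')\,ds.
\end{equation}

We call $(R,\e)$ a \emph{critical pair} if $a=0$, $R>s_1$, $0<\theta<1$ and $\theta'>0$ on $(0,R)$, and \eqref{poh} holds with $s_0=0$ for every $\tilde P$ and every subsolution for $\tilde P$. We claim:
\begin{equation}\label{crit}
\begin{gathered}
\text{if } \ell(\cdot,\e)<0 \text{ on } (0,R_+], \text{ then}\\
(R,\e)\text{ is a critical pair for some } R\in[R_-,R_+].
\end{gathered}
\end{equation}

Indeed, let $R$ be the infimum of those $R'\le R_+$ for which $\theta_{R'}$ has a zero. By (b), $R\in[R_-,R_+]$. Simple zeros persist under perturbation, so $\theta_R>0$ on $(0,R)$, and there are $R_j\downarrow R$ such that $\theta_{R_j}$ has a largest zero $s_{0,j}$. Since $\theta$ depends continuously on the parameter up to the interface, $s_{0,j}\to0$. Given a subsolution, \eqref{sub2} and \eqref{sing} show that, for large $j$,
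$$
y'\ge\frac{2\gamma}{s}\,y\ge2\,\frac{W_{R_j}'}{W_{R_j}}\,y\qquad\text{at } s=s_{0,j}.
$$
Hence \eqref{poh} holds on $(s_{0,j},R_j)$. We let $j\to\infty$, using Fatou's lemma on the left and dominated convergence on the right, where $0\le\theta_{R_j}\le1$ and $D,y\in W^{1,1}(0,R_+)$. In the limit $\theta_R'\ge0$, and (a) gives the remaining properties. This proves \eqref{crit}.

\step{Step 8. Reduction to radial profiles} Let $(R,\e)$ be a critical pair and $(y,A)$ a subsolution for $P$ itself. Then $D=0$, and both terms on the left of \eqref{poh} are nonnegative because $R>s_1$. So they vanish, and \eqref{X} gives $y'=2zy$ on $(0,R)$. Thus, for some constant $\mu>0$,
\begin{equation}\label{rigid}
X=0\ \text{ and }\ y=\mu W_R^2\ \text{ on } (0,R),\qquad y=0\ \text{ on }[R,\infty).
\end{equation}
By \eqref{sub2}, this forces $z\ge\gamma/s$ near $s=0$, which is impossible if $\ell(R,\e)<0$. In view of \eqref{crit}, there is no subsolution for $P$ when $\ell(\cdot,\e)<0$ on $(0,R_+]$.

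Together with Step~2 and \eqref{alt}, this shows that each of the following statements implies the next one, and that the last implies the first:
\begin{enumerate}
\item[(i)] $\ell(\cdot,\e)<0$ on $(0,R_+]$;
\item[(ii)] there is no subsolution for $P$;
\item[(iii)] there is no nontrivial profile;
\item[(iv)] there is no nontrivial compactly supported radial profile.
\end{enumerate}
Part~3 of the theorem follows. Let $\mathcal{N}$ be the set of $\e>0$ for which (i)--(iv) hold. It is open, since $\{\ell<0\}$ is open and $R_\pm$ are locally uniform.

We next show that \emph{if $\e_j\in\mathcal{N}$, if $(R_j,\e_j)$ are the critical pairs given by \eqref{crit}, and if $(R_j,\e_j)\to(R,\e)\in(0,\infty)^2$, then $(R,\e)$ is a critical pair.} In the limit, $\ell(R,\e)\le0$, and $0\le\theta\le1$, $\theta'\ge0$ on $(a,R)$. As zeros are simple, $\theta>0$ and (a) applies.

Suppose that $a>0$. Then $\ell=0$, so $E(a)=E(R)=0$. Since $E$ first increases and then decreases, $E>0$ on $(a,R)$. By \eqref{eqg}, $g$ is positive and decreasing, so $\theta'\ge W_R^{-1-q}/C$ near $a$. As $W_R=O(s-a)$, this contradicts the boundedness of $\theta$. Hence $a=0$, and \eqref{poh} passes to the limit as in Step~7.

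\step{Step 9. The set $\mathcal{N}$ is a half-line} Assume for contradiction that $\e_j\in\mathcal{N}$ increase to some finite $\e\notin\mathcal{N}$. Along a subsequence, the critical pairs $(R_j,\e_j)$ converge to a critical pair $(R,\e)$. Let $(y,A)$ be a subsolution for $P=s^\e+cs^{-2}$. It satisfies \eqref{rigid}, and $z\ge\gamma/s\ge0$ near $s=0$.

The function $\chi:=\theta'+(1+q)z\theta$ is therefore positive near $0$, and it tends to $-\infty$ as $s\to R$. By \eqref{syst} and \eqref{eqtheta},
$$
\chi'=(1+q)(z'-I)\theta=-\frac{1+q}{k}S\theta<0.
$$
So $\chi$ has a single zero $s_*\in(0,R)$. Setting $d(s):=s^\e\log(s/s_*)$, we have $d\chi<0$ on $(0,R)\setminus\{s_*\}$.

Put $\delta_j:=\e-\e_j>0$ and $\tilde P_j:=s_*^{-\delta_j}s^\e+cs^{-2}$. By \eqref{scale} there is a subsolution for $\tilde P_j$ with $y_j(s)=y(\mu_js)$ and $\mu_j\to1$. We insert it in the inequality \eqref{poh} for the pair $(R_j,\e_j)$. The left-hand side is nonnegative for large $j$, because the minimum point of $\tilde P_j$ tends to $s_1<R$. Hence
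$$
0\le(D_jy_j)(R_j)-\int_0^{R_j}\theta_j\,(kD_j'y_j+D_jy_j')\,ds,\qquad D_j:=s_*^{-\delta_j}s^\e-s^{\e_j},
$$
where $\theta_j$ is the multiplier of $(R_j,\e_j)$. Now $D_j/\delta_j\to d$ and $y_j\to y$ in $W^{1,1}(0,R+1)$. We divide by $\delta_j$, pass to the limit and integrate by parts, using $d(0)=y(R)=0$:
\begin{align*}
0\le-\int_0^R\theta\,(kd'y+dy')\,ds&=\int_0^Rd\,\big(k\theta'y+(k-1)\theta y'\big)\,ds\\
&=k\int_0^Rd\,\chi\,y\,ds<0.
\end{align*}

This contradiction shows that no component of the open set $\mathcal{N}$ is bounded. Compactly supported profiles satisfy \eqref{energy}, so by \cite[Theorem~1.1]{IL22} the set $\mathcal{N}$ contains the value of $\e$ corresponding to $\sigma_P$. By Step~5 it contains no small $\e$. Consequently $\mathcal{N}=(\e^*,\infty)$, and
$$
\sigma^*:=\sigma_c+\kappa\e^*\in(\sigma_c,\sigma_P).
$$
A nontrivial profile exists exactly when $\sigma\le\sigma^*$.

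\step{Step 10. Uniqueness for $\sigma=\sigma^*$} Letting $\e_j\downarrow\e^*$ in Step~8, we obtain a critical pair $(R,\e^*)$. Let $W$ come from any nontrivial profile for $\sigma=\sigma^*$. Then $X=\av{(\partial_sW-zW)^2}$, so \eqref{rigid} gives $W=\psi(\omega)W_R(s)$ for some $\psi\ge0$. Inserting this in \eqref{eqW}, we find
$$
(\kappa s)^{-2}W_R^{1-q}\Delta_\omega\psi=\psi^q-\psi,\qquad 0<s<R.
$$
Letting $s\to R$ shows that $\psi$ takes only the values $0$ and $1$. If $N\ge2$, then $\psi\equiv1$ by continuity. If $N=1$, then $E(0)>0$ implies $W_R(0)>0$, and the continuity of $V$ at the origin again gives $\psi\equiv1$. Thus $W=W_R$, and the proof of Theorem~\ref{th.main} is complete.

\section{Proof of Theorem \ref{th.asym}}\label{sec.asym}

Here $N=3$, so $\gamma=2k/(2k+1)$ and $c=2k/(2k+1)^2$. As $m\to1$, we have $k\sim2/(m-1)$ and $\kappa\to1$. The expansion to be proved is thus $\e^*\sim1/(k^2\log k)$ as $k\to\infty$. Fix $\tau>0$ and put
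$$
\e:=\frac{\tau}{k^2\log k},\qquad M:=\log k+3\log\log k,\qquad\text{so that } e^M\sim kM^3.
$$
By \eqref{scale} and Step~8 of Section~\ref{sec.main}, for any $\lambda>0$ we have $\e\le\e^*$ if and only if there is a subsolution for $\lambda s^\e+cs^{-2}$. In this section $P$ denotes this potential, and we always take $\lambda\sim kM$. Then
$$
(k-1)P'(s)=\tau_ks^{\e-1}-\eta_ks^{-3},\qquad \tau_k\to\tau,\qquad \eta_k<1,\quad\eta_k\to1,
$$
and the minimum point $s_1$ of $P$ tends to $\tau^{-1/2}$.

\step{Step 1. Upper bound} Let $\tau>1$ and $\lambda:=(k-1)M-M^2$, and suppose that $\e\le\e^*$. Rescaling a compactly supported radial profile, we get a compactly supported subsolution $(\rho^2,(\rho')^2)$ with $\rho=O(s^\gamma)$ and $\rho'=O(s^{\gamma-1})$ as $s\to0$. Define a $C^{1,1}$ function by
$$
\Phi(s):=\begin{cases}M(s-s^2/2),& s\le1,\\ M/2+(s-1)^2/2,& s\ge1,\end{cases}
$$
and put $\Theta(s):=\int_0^se^{-2\Phi}dt$ and $\phi:=e^{-\Phi}\rho$. We multiply the first inequality in \eqref{sub1} by $e^{-2\Phi}$ and integrate by parts. There are no boundary terms since $\gamma>1/2$, and we obtain
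\begin{equation}\label{form}
\int_0^\infty\big[(2k-1)(\phi')^2+\mathcal{V}\phi^2\big]\,ds\le0,
\end{equation}
$$
\mathcal{V}:=-(k-1)\Phi''-(\Phi')^2-P+(k-1)P'\Theta e^{2\Phi}.
$$

On $(0,1)$, the choice of $\lambda$ gives $-(k-1)\Phi''-(\Phi')^2-\lambda s^\e\ge0$. Moreover $\Theta\le s$, $(k-1)P'\ge-s^{-3}$, and $P'\ge0$ beyond $s_1$. Since $s_1\to\tau^{-1/2}<1$,
$$
s^2\mathcal{V}\ge-c-e^{2\Phi(s_1)}=-c-e^{M(1-(1-s_1)^2)}=-o(k).
$$
On $(1,\infty)$ we have $\Theta\ge1/(4M)$ and $(k-1)P'\ge(\tau_k-1)/s$. Hence, for large $k$,
$$
\mathcal{V}\ge\frac{(\tau_k-1)e^M}{4M}\,\frac{e^{(s-1)^2}}{s}-CkMs^2>0.
$$
So $\mathcal{V}>-(2k-1)/(4s^2)$ almost everywhere, and \eqref{form} contradicts Hardy's inequality for $\phi\in H_0^1(0,\infty)$. Therefore $\e^*<\e$ for large $k$.

\step{Step 2. Lower bound} Let $\tau<1$, $\lambda:=k(M+1)$, and
$$
\rho(s):=(1-e^{-2Ms})\,e^{-M(s-1)^2/2},\qquad z:=\frac{\rho'}{\rho}=M\coth(Ms)-Ms.
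$$
We check that $(\rho^2,(\rho')^2)$ is a subsolution for large $k$. Condition \eqref{sub2} holds because $sz\to1>\gamma$ as $s\to0$. The first inequality in \eqref{sub1} reads
$$
(kz'+z^2+P)\rho^2\ge K(s):=(k-1)\int_s^\infty P'\rho^2\,dt,
$$
so it suffices to show that
\begin{equation}\label{low}
\Big(\lambda s^\e-kM-\frac{kM^2}{\sinh^2(Ms)}\Big)\rho^2\ge K(s),\qquad s>0.
\end{equation}

Let $s\le1$. We have $\rho^2/\sinh^2(Ms)\le4e^{-M}$, $1-s^\e\le\e|\log s|$ and $\rho^2\le2Ms$. The left-hand side of \eqref{low} is therefore at least
$$
-2kM^2\e-4kM^2e^{-M}\ge-\frac CM.
$$
On the other hand $s_1>1$, so $K(s)\le K(1)$. The substitution $t=1+\xi/\sqrt M$ and dominated convergence give
$$
\sqrt M\,K(1)\longrightarrow(\tau-1)\frac{\sqrt\pi}{2}<0.
$$
Thus \eqref{low} holds on $(0,1]$ for large $k$.

For $s\ge1$ and large $k$, the left-hand side of \eqref{low} is at least $k\rho^2/2$, while
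$$
K(s)\le\int_s^\infty e^{-M(t-1)^2}dt\le\frac{\sqrt\pi}{2\sqrt M}\,e^{-M(s-1)^2}\le\rho(s)^2.
$$
This proves \eqref{low}, so $\e\le\e^*$ for large $k$. Letting $\tau\to1$ in Steps~1 and~2 gives the expansion.

\step{Step 3. The threshold is not algebraic} Since $\sigma_c$ is a rational function of $m$, a nontrivial polynomial relation between $m$ and $\sigma^*$ would give a nontrivial finite relation
$$
\sum_{i,j}a_{ij}(m-1)^i(\sigma^*-\sigma_c)^j=0.
$$
As $m\to1$, the monomial of index $(i,j)$ is equivalent to $4^{-j}(m-1)^{i+2j}|\log(m-1)|^{-j}$. These orders of magnitude are pairwise distinct, so one nonzero term dominates all the others. This is a contradiction, and Theorem~\ref{th.asym} is proved.

\end{document}
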